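# The sharp threshold for Poisson approximation of random lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klartag proved that a random lattice in $\mathbb R^n$, restricted to a set $S$ with $S\cap(-S)=\emptyset$, is close in total variation to a Poisson process when $\operatorname{Vol}(S)\le n/200$. He asked whether $1/200$ can be replaced by any constant below $1$. We show that it can, and we determine the distance for every $S$ up to $O(n^{-1/2})$. There is a cutoff at volume $n$, with a Gaussian window of width $\sqrt n$. We also find the asymptotic probability that the lattice misses $S$ for volumes up to $cn\log\log n$.

## 1. Introduction

Let $L$ be a Haar-random lattice of covolume one in $\mathbb R^n$, $n\ge2$, and let $P$ be the Poisson process of intensity one. Throughout, $S\subset\mathbb R^n$ is a Borel set with $S\cap(-S)=\emptyset$ and volume $\lambda\in(0,\infty)$. We write $N=|P\cap S|$, a Poisson variable of mean $\lambda$. The letters $c,C$ denote positive universal constants.

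**Previous results.** For fixed $\lambda$, Poisson limit theorems are due to Rogers [R2] and Södergren [So]. For $\lambda\le cn$, Schmidt [S1] proved that $\mathbb P(L\cap S=\emptyset)=e^{-\lambda}+O(e^{-cn})$. Kim [Ki] extended this to the law of $|L\cap S|$, and suspected that for half-balls the Poisson behaviour persists for $\lambda<n$. The strongest result I know for the whole process is Klartag's [K1, Theorem 1.1]:
$$d_{TV}(L\cap S,P\cap S)\le Ce^{-cn}\qquad\text{if }\lambda\le n/200 .$$
Klartag observed that this fails for $\lambda\ge n$. In the final remark of [K1] he asked whether the constant can be taken arbitrarily close to $1$.

**New results.**

**Theorem 1.** *For every $S$ as above,*
$$\mathbb P(N\ge n)\ \le\ d_{TV}(L\cap S,P\cap S)\ \le\ \mathbb P(N\ge n)+C\,\mathbb P(N=n)+Ce^{-cn}.$$
*In particular:*

1. *If $\lambda\le(1-\varepsilon)n$ with $0<\varepsilon<1$, the distance is at most $Ce^{-c\varepsilon^2n}$.*
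2. *If $\lambda=n+t\sqrt n$, the distance is $\Phi(t)+O(n^{-1/2})$, uniformly in $S$ and $t$. Here $\Phi$ is the standard normal distribution function.*

The lower bound is Klartag's determinant obstruction; the upper bound is new. Statement 1 follows from Chernoff's inequality and answers Klartag's question. Statement 2 follows from the Berry–Esseen theorem and the bound $\mathbb P(N=n)\le n^{-1/2}$.

**Theorem 2.** *If $n\ge C$ and $\lambda\le cn\log\log n$, then*
$$\left|e^{\lambda}\,\mathbb P(L\cap S=\emptyset)-1\right|\le e^{-cn}.$$

Here the error is relative and the range is superlinear. It follows that every symmetric convex body has lattice packing density at least $cn\log\log n\cdot2^{-n}$. Schmidt's general bound [S3] has order $n2^{-n}$. For balls, much better bounds are known [K2, GGS].

**Method.** The density of the law of $L\cap S$ at a $k$-point set is governed by a void probability for a lattice conditioned to contain those points. This probability is about $e^{-\lambda}$, while the mean value formula reaches only tuples of fewer than $n-k$ further points. That is too few for a sieve.

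In Section 2 we estimate the available correlation functions. In Section 3 we pass from them to void probabilities. We repeatedly average the test function over a group of shears, and undo each averaging by polynomial extrapolation. In Sections 4 and 5 we use a chain of sublattices of index two to handle $k$ close to $n$.

The use of quadratically many linear deformations is inspired by [K2], and the extrapolation is in the spirit of Barvinok's interpolation method [Bv]. Adding cosets to a lattice goes back to Rogers [R3]. Random superlattices of a Haar lattice are also used in [ORW].

## 2. Correlation functions

In Sections 2–4 we work in $X=\mathbb T^k\times\mathbb R^m$, where $\mathbb T=\mathbb R/\mathbb Z$ and $m$ is large. No estimate depends on $k\ge0$. Put $X^\circ=\mathbb T^k\times(\mathbb R^m\setminus\{0\})$.

The *random lattice of covolume $\rho$ in $X$* is $\Gamma=\{(\theta(z),z):z\in\Lambda\}$. Here $\Lambda\subset\mathbb R^m$ is Haar-random of covolume $\rho$, and $\theta$ is uniform in $\operatorname{Hom}(\Lambda,\mathbb T^k)$. Spans and ranks are taken in $\Gamma\otimes\mathbb Q$. A tuple is *primitive* if it extends to a basis of $\Gamma$. For $0\le r<m$ and Borel $F\ge0$,
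$$\mathbb E\sum_{w\in\Gamma^r\text{ primitive}}F(w)=\kappa_{m,r}\,\rho^{-r}\int_{X^r}F,\qquad \kappa_{m,r}=\prod_{i=0}^{r-1}\zeta(m-i)^{-1}\in[\tfrac13,1].\tag{1}$$
For $k=0$ this is Siegel's mean value formula for primitive tuples; see [Si] and the introduction of [S2]. The general case follows because $\theta$ maps a primitive tuple to a uniform point of $(\mathbb T^k)^r$.

As in Rogers' formula [R1], every $\ell$-tuple of rank $r$ in $\Gamma$ is uniquely of the form $Aw$. Here $w$ is a primitive $r$-tuple, and $A$ runs over fixed representatives of the rank-$r$ matrices in $\mathbb Z^{\ell\times r}$ modulo $GL_r(\mathbb Z)$.

**The labelled process.** We shall need several cosets at once. Fix distinct *labels* $\omega_1,\dots,\omega_q\in\mathbb F_2^m$. Let $\Gamma'$ be the random lattice of covolume $2^{-m}$ in $X$, and let $\iota:\Gamma'\to\mathbb F_2^m$ be a uniformly random surjective homomorphism. Define
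$$\Xi=\{(\pm y,i):y\in\Gamma'\setminus\{0\},\ \iota(y)=\omega_i\}\ \subset\ \mathcal Y:=(X^\circ/\pm)\times\{1,\dots,q\}.$$
We integrate on $\mathcal Y$ by $\int f=\frac12\sum_i\int_Xf(\pm y,i)\,dy$, and write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of the real space $L^2(\mathcal Y)$. The law of $\Xi$ is $SL_m(\mathbb R)$-invariant. If $q=1$ and $\omega_1=0$, then $\Xi$ consists of the nonzero points, up to sign, of $2\Gamma'$. This is the random lattice of covolume one.

Call a tuple *cyclic* if its entries are nonzero and distinct up to sign, and each lies in the span of the others. Put
$$D_\ell(f_1,\dots,f_\ell)=\mathbb E\sum_{(y_1,\dots,y_\ell)\in\Xi^\ell\text{ cyclic}}\ \prod_if_i(y_i),\qquad D_\ell(f)=D_\ell(f,\dots,f).$$
Thus $D_0=1$ and $D_1=0$.

**Proposition 3.** *There is a universal $\gamma\in(0,\frac12)$ with the following property. Let $m\ge m_0(q)$, and suppose that $|f_i|\le1$ and $\int|f_i|\le m^2$. Then*
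$$|D_\ell(f_1,\dots,f_\ell)|\le\ell^{-\gamma m}\qquad(2\le\ell\le\gamma m),\tag{2}$$
*and for $j\le\gamma m$,*
$$\mathbb E\sum_{\substack{y_1,\dots,y_j\in\Xi\\ \text{distinct}}}\prod_if_i(y_i)=\sum_{I\subset\{1,\dots,j\}}D_{|I|}\big((f_i)_{i\in I}\big)\prod_{i\notin I}\int f_i.\tag{3}$$

We need two lemmas. Let $A$ be an integer matrix of rank $r$ with rows $a_1,\dots,a_\ell\in\mathbb Z^r$. Define its *height* $H(A)\ge1$ by
$$H(A)^{-1}=\max\{|\det T|:T\in GL_r(\mathbb R),\ |Ta_i|\le1\text{ for all }i\}.$$
It depends only on the class of $A$ modulo $GL_r(\mathbb Z)$. Below, $T$ is a maximizer and $v_i=Ta_i$.

**Lemma 4.** *If $h_i:X\to[0,1]$ and $\int_Xh_i\le V$, then*
$$\int_{X^r}\prod_ih_i(a_i\cdot w)\,dw\le H(A)^{-m}V^r.$$

*Proof.* By John's theorem (see [Ba]), there are weights $\alpha_i\ge0$, vanishing unless $|v_i|=1$, such that $\sum\alpha_iv_i\otimes v_i=\mathrm{Id}$. Hence $\alpha_i\le1$ and $\sum\alpha_i=r$. Discard the indices with $\alpha_i=0$. Since $h_i\le h_i^{\alpha_i}$, it suffices to prove that
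$$\int_{X^r}\prod_ih_i(a_i\cdot w)^{\alpha_i}\,dw\le H(A)^{-m}\prod_i\Big(\int_X h_i\Big)^{\alpha_i}$$
for all nonnegative $h_i$. By Fubini's theorem this inequality tensorizes, so we may assume $X=\mathbb R$ or $X=\mathbb T$.

For $X=\mathbb R$, substitute $w=T^{\mathsf T}s$. The claim becomes Ball's form of the Brascamp–Lieb inequality [Ba],
$$\int_{\mathbb R^r}\prod_i h_i(\langle v_i,s\rangle)^{\alpha_i}\,ds\le\prod_i\Big(\int h_i\Big)^{\alpha_i}.$$

For $X=\mathbb T$, put $\beta_I=\det((v_i)_{i\in I})^2\prod_{i\in I}\alpha_i$ for each $r$-set $I$. The Cauchy–Binet formula gives $\sum\beta_I=1$ and $\sum_{I\ni i}\beta_I=\alpha_i$. Apply Hölder's inequality with weights $\beta_I$ to the functions $\prod_{i\in I}h_i(a_i\cdot w)$. The claim follows because nonsingular integer matrices preserve Haar measure on $\mathbb T^r$. ∎

Call $A$ *cyclic* if its rows form a cyclic tuple.

**Lemma 5.** *There is a universal $C_0\ge1$ such that, for $\ell\ge2$:*

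*(i) every cyclic $A$ with $\ell$ rows satisfies $\ell\le H(A)^{C_0}$;*

*(ii) at most $H^{C_0\ell}$ classes of cyclic matrices with $\ell$ rows have height at most $H$.*

*Proof.* We begin with a counting bound. Suppose a Euclidean lattice $\mathcal L$ of rank $r$ has covolume at least $1/H$ and contains $r$ independent vectors of norm at most $1$. Then
$$\#\{v\in\mathcal L:|v|^2\le R\}\le e^2(2r)^RH.\tag{4}$$
Indeed, $\mathcal L$ has a basis with Gram–Schmidt lengths $d_i\le1$. Poisson summation gives $\sum_{a\in\mathbb Z}e^{-t(d_ia+s)^2}\le d_i^{-1}\sum_{a\in\mathbb Z}e^{-ta^2}$ for every real $s$. With $t=\log(2r)$ we obtain $\sum_{v\in\mathcal L}e^{-t|v|^2}\le H(1+2/r)^r$, which implies (4).

(i) Let $H=H(A)$ and $\mathcal L=T\mathbb Z^r$. By Hadamard's inequality, nonzero vectors of $\mathcal L$ have norm at least $1/H$. Choose independent $b_1,\dots,b_r$ among the $v_i$. They generate a sublattice $\mathcal L_0$ of index at most $H$. Let $\xi_1,\dots,\xi_r$ be their dual basis, so $|\xi_i|\ge1$.

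The eigenvalues $\mu_i$ of the Gram matrix of the $b_i$ satisfy $\sum\mu_i\le r$ and $\prod\mu_i\ge H^{-2}$. With $\psi(\mu)=\mu-1-\log\mu\ge0$, this gives
$$\sum\psi(\mu_i)+\sum(1-\mu_i)\le2\log H,$$
where both sums are nonnegative. In particular, $\mu_i\ge1/(eH^2)$. Since
$$\mu^{-1}-1=(1-\mu)+(1-\mu)^2/\mu\le(1-\mu)+2\max(1,\mu^{-1})\,\psi(\mu),$$
we obtain
$$\sum(|\xi_i|^2-1)=\sum(\mu_i^{-1}-1)\le4eH^2\log H.\tag{5}$$

By cyclicity, for each $i$ there is a vector $v\ne\pm b_i$ among $v_1,\dots,v_\ell$ with $\langle v,\xi_i\rangle\ne0$. There are two cases.

* Suppose $\langle v,\xi_i\rangle$ is an integer. After changing the sign of $v$, it is at least $1$, so $|v+b_i|\ge2/|\xi_i|$. The parallelogram law gives $H^{-2}\le|v-b_i|^2\le4(|\xi_i|^2-1)$. By (5), this happens for at most $16eH^4\log H$ indices $i$.
* Suppose it is not an integer. Its absolute value is then at least $1/H$. Since $\sum_i\langle v,\xi_i\rangle^2\le eH^2$, each $v$ has at most $eH^4$ nonintegral coordinates. Their positions depend only on the class of $v$ in $\mathcal L/\mathcal L_0$. So this happens for at most $eH^4(H-1)$ indices $i$.

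Hence $1\le r\le17eH^4(H-1)$, which forces $H\ge1.01$. By (4), $\ell\le2e^2rH\le CH^6\le H^{C'}$.

(ii) Fix $r\le\ell$. Choose an $r\times r$ submatrix $B$ of $A$ with maximal $|\det B|$; this determinant is at most $H$. Take a representative of the class for which $B$ is in Hermite normal form. There are at most $H^{2r}$ choices for $B$. By Cramer's rule, each row of $A$ is a combination of the rows of $B$ with coefficients in $[-1,1]$. This leaves at most $3^rH$ candidates for each row.

Start with $Q=B^{\mathsf T}B$. While some row $a$ has $\langle Q^{-1}a,a\rangle\ge7$, replace $Q$ by $Q+a\otimes a$. Each step multiplies $\det Q$ by at least $8>e^2$, and no row is used twice. After $s$ steps, $\operatorname{tr}(TQT^{\mathsf T})\le r+s$. The AM–GM inequality then gives
$$e^{2s}\le\det Q\le e^sH^2.$$
So $s\le\min(\ell,2\log H)$ and $\det Q\le H^4$. There are therefore at most $2H^{5r+\ell}$ possibilities for the final $Q$.

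Given $Q$, apply (4) to $\mathbb Z^r$ with the quadratic form $Q^{-1}$, in which the rows of $B$ have norm at most $1$. Each row of $A$ has at most $e^2(2r)^7H^2$ possibilities. By (i) we may assume $2\le\ell\le H^{C'}$. The total, summed over $r$, is then at most $H^{C_0\ell}$. ∎

*Proof of Proposition 3.* The points of $\Xi$ come from $\iota^{-1}(\operatorname{span}\{\omega_1,\dots,\omega_q\})$, which is a random lattice in $X$ of covolume at least $2^{-q}$. Apply (1) and Lemma 4 to this lattice, with $h_i(y)=\max_{i'}|f_i(\pm y,i')|$. For $\ell\le m/(2C_0)$, Lemma 5 gives
$$|D_\ell|\le(2^{q+1}m^2)^\ell\sum_{A\text{ cyclic}}H(A)^{-m}\le m^{3\ell}\int_{\ell^{1/C_0}}^\infty mH^{-m/2-1}\,dH=2m^{3\ell}\ell^{-m/(2C_0)}.$$
Take $\gamma=1/(32C_0)$. For large $m$ and $2\le\ell\le\gamma m$ we have $2m^{3\ell}\le\ell^{m/(4C_0)}$, as one sees by treating $\ell\le\sqrt m$ and $\ell>\sqrt m$ separately. This proves (2).

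For (3), we claim that for $r\le m-2$, $\omega\in\mathbb F_2^m$ and $F,h\ge0$,
$$\mathbb E\sum_wF(w,\iota(w))\sum_{\substack{y\in\Gamma'\setminus\operatorname{span}w\\ \iota(y)=\omega}}h(y)=\int_Xh\ \cdot\ \mathbb E\sum_wF(w,\iota(w)),\tag{6}$$
where $w$ runs over the primitive $r$-tuples of $\Gamma'$.

Each such $y$ is uniquely $tw'+a\cdot w$, with $t\ge1$, $a\in\{0,\dots,t-1\}^r$ and $(w,w')$ primitive. Given $\iota(w)$, the label $\iota(w')$ is uniform outside the span of $\iota(w)$. By (1), the claim reduces to
$$\frac{2^m}{\zeta(m-r)}\sum_{t\ge1}t^{-m}\sum_a\mathbb P\big(t\,\iota(w')+a\cdot\iota(w)=\omega\mid\iota(w)\big)=1.$$
If $\omega\notin\operatorname{span}\iota(w)$, the inner sum is $t^r/(2^m-2^r)$ for odd $t$ and zero for even $t$. Otherwise it is $(t/2)^r$ for even $t$ and zero for odd $t$. The identity holds in both cases.

Now classify the tuples in (3) by the set $I$ of indices $i$ for which $y_i$ lies in the span of the other entries. Equivalently, $(y_i)_{i\in I}$ is cyclic and the remaining entries are independent modulo its span. Remove those entries one at a time by (6), writing the preceding entries as $Aw$. This gives (3). ∎

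## 3. Void probabilities

Put $K=\frac{\gamma}{96}\log\log m$, and define
$$\mathcal C=\Big\{f:\mathcal Y\to[0,1]\ :\ \int f\le Km\Big\},\qquad W(f)=e^{\int f}\ \mathbb E\prod_{y\in\Xi}(1-f(y)).$$
The set $\mathcal C$ is convex and closed in $L^2(\mathcal Y)$.

**Proposition 6.** *Fix integers $q\ge1$ and $p\ge2$. For $m\ge m_0(p,q)$ and all $f\in\mathcal C$, the quantity*
$$E(f):=W(f)-\sum_{\ell<p}\frac{(-1)^\ell}{\ell!}D_\ell(f)$$
*satisfies $|E(f)|\le p^{-\gamma m/2}$.*

Consider the case $q=1$, $\omega_1=0$, $p=2$. Let $\Gamma$ be the random lattice of covolume one in $X$, and let $B=-B\subset X^\circ$ have measure $2\mu\le2Km$. The proposition gives
$$|e^\mu\,\mathbb P(\Gamma\cap B=\emptyset)-1|\le2^{-\gamma m/2}.\tag{7}$$
Theorem 2 is the case $k=0$, $B=S\cup(-S)$.

### 3.1. Derivatives of $W$

Let $M=\lfloor\gamma m/2\rfloor$. Below, $u$ and $u'$ are differences of elements of $\mathcal C$, so Proposition 3 applies to $u$, $u'$ and $uu'$.

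Colour the points of $\Xi$ red or blue, independently with probability $1/2$. Writing $[z^j]$ for coefficient extraction, define
$$\Theta_f=\prod_{y\text{ red}}(1-2f(y)),\qquad U_j(u)=[z^j]\ e^{z\int u}\prod_{y\text{ blue}}(1-2zu(y)).$$
Note that $|\Theta_f|\le1$ for $f\in\mathcal C$. If $f,f+u\in\mathcal C$, $0\le z\le1$ and $j\le M$, then
$$\frac1{j!}\frac{d^j}{dz^j}W(f+zu)=e^{\int(f+zu)}\ \mathbb E\big[\Theta_{f+zu}\,U_j(u)\big].\tag{8}$$
Indeed, for finite $Y\subset\Xi$, averaging $2^{|Y|}\mathbf 1_{\{Y\text{ is blue}\}}\Theta_f$ over the colours gives $\prod_{y\notin Y}(1-f(y))$. So (8) is Leibniz's rule. Differentiation under the expectation is justified by Proposition 3 applied to $|u|$.

**Lemma 7.** *If $2\le2R\le j\le M$, then*
$$|\mathbb E\,U_j(u)U_j(u')|\le e^4R^{-j/2}e^{2R|\langle u,u'\rangle|}.$$

*Proof.* Put $h=-zu-z'u'+2zz'uu'$. Averaging $\prod_{\text{blue}}(1-2zu)(1-2z'u')$ over the colours gives $\prod_\Xi(1+h)$. By (3),
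$$\mathbb E\prod_\Xi(1+h)=e^{\int h}\sum_{\ell\le2j}\frac{D_\ell(h)}{\ell!},$$
coefficientwise up to total degree $2j$ in $z,z'$. Hence
$$\mathbb E\,U_j(u)U_j(u')=[z^jz'^j]\ e^{2zz'\langle u,u'\rangle}\sum_{\ell\le2j}\frac{D_\ell(h)}{\ell!}.$$
Only terms with $\ell\ge i$ contribute to the coefficient of $(zz')^i$ in the last sum. By (2), this coefficient is at most $e^4\max(i,1)^{-\gamma m}$ in absolute value. Thus
$$|\mathbb E\,U_j(u)U_j(u')|\le e^4\sum_{a=0}^j\frac{|2\langle u,u'\rangle|^a}{a!}\max(j-a,1)^{-\gamma m}.$$
The last factor is at most $R^{a-j/2}$. This is trivial for $a\ge j/2$, and follows from $j-a\ge R$ otherwise. Summing proves the lemma. ∎

### 3.2. Averaging over shears

Split $\mathbb R^m=\mathbb R^{\lfloor m/2\rfloor}\times\mathbb R^{\lceil m/2\rceil}$. The shears $(t,z_1,z_2)\mapsto(t,z_1+bz_2,z_2)$ of $X$ form a group isomorphic to $\mathbb R^d$, with $d\ge m^2/5$. Let $\pi$ be its orthogonal representation on $L^2(\mathcal Y)$. It is strongly continuous and preserves $\mathcal C$, $W$ and each $D_\ell$.

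Moreover, $\langle\pi(b)f,f\rangle\to0$ as $b\to\infty$. For bounded, compactly supported $f$, this holds because the integrand confines $z_2$ to a slab of width $O_f(1/\|b\|)$. The general case follows by density.

**Lemma 8.** *Let $f\in\mathcal C$ and $\|f\|\ge\sigma>0$. There are $\bar f\in\mathcal C$ and a probability measure $\beta$ on $\mathbb R^d$ such that $u_b=\pi(b)f-\bar f$ satisfies:*

*(a) $\|u_b\|\le2\sigma$ on the support of $\beta$;*

*(b) $\int e^{\langle u_b,h\rangle}d\beta(b)\le e^{\sigma^2\|h\|^2/(2d)}$ for all $h\in L^2(\mathcal Y)$;*

*(c) $\|\bar f\|^2\le\|f\|^2-\sigma^2/8$.*

*Proof.* The set $B_0=\{b:\|\pi(b)f-f\|\le\sigma\}$ is a compact neighbourhood of $0$. For $v\in L^2(\mathcal Y)$ put
$$\Psi(v)=\int_{B_0}\exp\Big(-\frac d{2\sigma^2}\|\pi(b)f-v\|^2\Big)\,db.$$
The closed convex hull of $\pi(B_0)f$ is compact, and projecting $v$ onto it does not decrease $\Psi$. So $\Psi$ has a global maximizer $\bar f$ in this hull. Then $\bar f\in\mathcal C$ and (a) holds.

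Let $\beta$ have density $\Psi(\bar f)^{-1}\exp(-d\|u_b\|^2/(2\sigma^2))$ on $B_0$. The inequality $\Psi(\bar f+\sigma^2h/d)\le\Psi(\bar f)$ is exactly (b). Letting $h\to0$ gives $\int u_b\,d\beta=0$, and therefore
$$\|f\|^2=\|\bar f\|^2+\int\|u_b\|^2\,d\beta.$$

The density of $\beta$ is at most $\Psi(f)^{-1}\le e^{d/2}/\operatorname{Vol}(B_0)$. The set $B_1=\{b\in B_0:\|u_b\|\le\sigma/2\}$ satisfies $B_1-B_1\subset B_0$. By the Brunn–Minkowski inequality, $\operatorname{Vol}(B_1)\le2^{-d}\operatorname{Vol}(B_0)$. Hence $\beta(B_1)\le(\sqrt e/2)^d\le1/2$, which proves (c). ∎

### 3.3. Proof of Proposition 6

Set
$$R_0=\sqrt{\log m},\qquad\sigma^2=\frac m{4R_0},\qquad J=\Big\lceil\frac{32Km}{\log m}\Big\rceil,\qquad\eta=e^{-Km}.$$
For large $m$ we have $K\ge1$, $\max(p,2\sqrt m)\le J<M$ and $M\ge\gamma m/3$. In particular $R_0^{-M/4}\le e^{-4Km}$.

Suppose $f,f+u\in\mathcal C$ and $\|u\|\le2\sigma$. By (8), Cauchy–Schwarz and Lemma 7 with $R=R_0$,
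$$\Big|\frac1{M!}\frac{d^M}{dz^M}W(f+zu)\Big|\le e^{Km}\cdot e^2R_0^{-M/4}e^m\le\eta\qquad(0\le z\le1).\tag{9}$$
We now bound $\mathcal E(s)=\sup\{|E(f)|:f\in\mathcal C,\ \|f\|^2\le s\}$ by induction.

*Initial step.* By (3), the Taylor coefficients of $z\mapsto W(zf)$ at $0$ are $(-1)^\ell D_\ell(f)/\ell!$ for $\ell<M$. Taylor's theorem, (2) and (9) give
$$\mathcal E(\sigma^2)\le p^{-\gamma m}+\eta.$$

*Inductive step.* Let $s\ge\sigma^2$, and let $f\in\mathcal C$ satisfy $s<\|f\|^2\le s+\sigma^2/16$. Apply Lemma 8 and put
$$\varphi(z)=\int E(\bar f+zu_b)\,d\beta(b)\qquad(0\le z\le1).$$
Here $\bar f+zu_b=(1-z)\bar f+z\pi(b)f\in\mathcal C$. Invariance gives $\varphi(1)=E(f)$. For $z\le1/2$, convexity and Lemma 8(c) give $\|\bar f+zu_b\|^2\le s$, so $|\varphi(z)|\le\mathcal E(s)$.

We claim that $\varphi$ is within $2\eta$ of a polynomial of degree at most $J$ on $[0,1]$. By Lemma 8(a) and (b),
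$$\iint e^{2\sqrt m\,|\langle u_b,u_{b'}\rangle|}\,d\beta(b)\,d\beta(b')\le2e^{8m\sigma^4/d}\le2e^{2m}.$$
For $J<j<M$, Lemma 7 with $R=\sqrt m$ therefore gives
$$\Big(\mathbb E\Big|\int U_j(u_b)\,d\beta\Big|^2\Big)^{1/2}\le11\,m^{-j/8}e^m\le11\,e^{m-4Km}.$$
By (8), the $j$-th Taylor coefficient of $\int W(\bar f+zu_b)\,d\beta$ at $0$ is
$$e^{\int\bar f}\ \mathbb E\Big[\Theta_{\bar f}\int U_j(u_b)\,d\beta\Big].$$
So the absolute values of the coefficients with $J<j<M$ sum to at most $11me^{m-3Km}\le\eta$. The Taylor remainder of order $M$ is at most $\eta$ by (9). Finally, $W-E$ contributes a polynomial of degree less than $p\le J$. This proves the claim.

By the extremal property of the Chebyshev polynomial $T_J$, every real polynomial $Q$ of degree at most $J$ satisfies
$$|Q(1)|\le T_J(3)\max_{[0,1/2]}|Q|\le6^J\max_{[0,1/2]}|Q|.$$
Hence $|E(f)|\le6^J(\mathcal E(s)+2\eta)+2\eta$, and so
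$$\mathcal E(s+\sigma^2/16)+4\eta\le6^J\big(\mathcal E(s)+4\eta\big).$$

*Conclusion.* Every $f\in\mathcal C$ has $\|f\|^2\le Km$, so $\lceil64KR_0\rceil$ steps suffice. Since $JKR_0=O(K^2m/\sqrt{\log m})=o(m)$ and $K\to\infty$,
$$\sup_{\mathcal C}|E|\le e^{o(m)}\big(p^{-\gamma m}+5e^{-Km}\big)\le p^{-\gamma m/2}$$
for large $m$. ∎

## 4. Empty cosets are equidistributed

Let $\Gamma$ be the random lattice of covolume one in $X$. Let $B=-B\subset X^\circ$ have measure $2\mu$, where $\mu\le0.6m$. For $w$ in the finite group $G=\{w\in X:2w\in\Gamma\}/\Gamma$, put
$$Y_w=e^\mu\,\mathbf 1_{\{(\Gamma+w)\cap B=\emptyset\}}-1.$$

**Proposition 9.** *For $m\ge C$, the following holds with probability at least $1-e^{-10m}$: every homomorphism $\chi:\Gamma\to\{\pm1\}$ satisfies*
$$\Big|\frac1{|G|}\sum_{w\in G}\chi(2w)Y_w\Big|\le e^{-cm}.\tag{10}$$

*Proof.* Realize $\Gamma$ as $2\Gamma'$. The elements of $G$ are then the cosets $\iota^{-1}(\omega)+\tau$, where $\omega\in\mathbb F_2^m$ and $\tau\in X$ satisfies $2\tau=0$. The functions $\chi(2w)$ become $(-1)^{\xi\cdot\omega}$ with $\xi\in\mathbb F_2^m$.

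Fix $\xi$ and $\tau$. Let $F_\omega$ be the indicator that $\iota^{-1}(\omega)$ misses the symmetric set $B+\tau$, and put
$$Z=2^{-m}\sum_\omega(-1)^{\xi\cdot\omega}(e^\mu F_\omega-1).$$
Let $p$ be a large universal integer and $q=2p$. Then $\mathbb EZ^q$ is at most the average, over all $(\omega_1,\dots,\omega_q)\in(\mathbb F_2^m)^q$, of
$$\Big|\mathbb E\prod_{i=1}^q(e^\mu F_{\omega_i}-1)\Big|.\tag{11}$$

Suppose that the set $\Omega$ of distinct labels in the tuple has size $q-a$. The proportion of such tuples is at most $q^q2^{-am}$. Use the labelled process with label set $\Omega$. For $\epsilon\in\{0,1\}^\Omega$ put $f_\epsilon(\pm y,\omega)=\epsilon_\omega\mathbf 1_{B+\tau}(y)$. For large $m$ we have $f_\epsilon\in\mathcal C$, and
$$\mathbb E\prod_{\omega:\,\epsilon_\omega=1}e^\mu F_\omega=W(f_\epsilon).$$

A label of multiplicity $\nu$ contributes to (11) the factor
$$(e^\mu F_\omega-1)^\nu=\alpha_\nu e^\mu F_\omega+(-1)^\nu,\qquad\text{where }\alpha_1=1,\quad|\alpha_\nu|\le2e^{(\nu-1)\mu}.$$
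So the expectation in (11) is a linear combination of the $W(f_\epsilon)$, with coefficients of total absolute value at most $3^qe^{a\mu}$. Proposition 6, with truncation order $2$, gives $0\le W\le2$. Hence (11) is always at most $2\cdot3^qe^{a\mu}$.

If $a\le q/4$, at least $q-2a\ge p$ labels occur exactly once. The linear combination takes a first difference in each of the corresponding variables $\epsilon_\omega$. It therefore annihilates $W(f_\epsilon)-E(f_\epsilon)$, which is a polynomial in $\epsilon$ of degree less than $p$. In this case (11) is at most $3^qe^{a\mu}p^{-\gamma m/2}$.

Since $e^\mu2^{-m}\le e^{-0.09m}$, we conclude that
$$\mathbb EZ^q\le C_q\big(p^{-\gamma m/2}+e^{-0.09qm/4}\big)\le e^{-12m},$$
provided that first $p$ and then $m$ are large enough. By Jensen's inequality, the same moment bound holds for the average of $Z$ over $\tau$. That average exceeds $e^{-m/q}$ in absolute value with probability at most $e^{-11m}$. A union bound over the $2^m$ values of $\xi$ finishes the proof. ∎

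## 5. Proof of Theorem 1

### 5.1. Conditioned lattices

Let $x=(x_1,\dots,x_k)$ be linearly independent in $\mathbb R^n$, with $0\le k\le n-2$, and let $\rho>0$. Write $\mathbb Zx$ for the group generated by $x$, and $\{x\}$ for $\{x_1,\dots,x_k\}$.

A linear map of determinant $\rho$ sending $e_i$ to $x_i$ for $i\le k$ identifies $X=\mathbb T^k\times\mathbb R^{n-k}$ with $\mathbb R^n/\mathbb Zx$. Let $\mathbb P_x^\rho$ be the law of the preimage $L\subset\mathbb R^n$ of the random lattice of covolume one in $X$. The stabilizer of $x$ in $SL_n(\mathbb R)$ acts transitively on the lattices of covolume $\rho$ in which $x$ is primitive. The law $\mathbb P_x^\rho$ is the unique invariant probability measure on this space.

Let $B_x^\rho\subset X^\circ$ be the image of $(S\cup-S)\setminus\operatorname{span}x$. It is symmetric and has measure at most $2\lambda/\rho$.

For a $k'$-tuple $x'$ with $k'+j\le n-2$, and for $F\ge0$,
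$$\mathbb E_{x'}^\rho\sum_{\substack{x''\in L^j\\(x',x'')\text{ primitive}}}F(x'',L)=\kappa_{n-k',j}\,\rho^{-j}\int_{(\mathbb R^n)^j}\mathbb E^\rho_{(x',x'')}F(x'',L)\,dx''.\tag{12}$$
Indeed, the stabilizer of $x'$ acts transitively on the pairs $(x'',L)$ that occur. Both sides define invariant Radon measures on this homogeneous space, so they are proportional. By (1), they have the same $x''$-marginal.

Define
$$v_\rho(x)=e^{\lambda/\rho}\,\mathbb P_x^\rho(L\cap S=\{x\}),\qquad\Delta_\rho=\lambda^{-k}\int_{S^k}(1-v_\rho(x))_+\,dx.$$

**Proposition 10.** *If $n/2\le\lambda\le1.1n$ and $s=n-k\ge2$, then $\Delta_1\le Ce^{-cs}$.*

*Proof.* Since $\Delta_1\le1$, we may assume that $s$ is large. For $i\ge1$ put $\lambda_i=\lambda/2^i$ and $m_i=\lfloor2n/2^i\rfloor$. Let $i_*$ be the last index with $m_i\ge s$. Then
$$m_i/4\le\lambda_i\le0.6m_i\quad(1\le i\le i_*),\qquad\lambda_{i_*}\le1.1s.$$

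*Step 1: the sparsest lattice.* Let $x$ be uniform in $S^k$. We first show that
$$\mathbb P(\mathbb Zx\cap S\ne\{x\})\le Ce^{-cn}.\tag{13}$$
Since $S\cap(-S)=\emptyset$, only the points $a\cdot x$ with $a\in\mathbb Z^k$ and $|a|^2\ge2$ matter. Let $A$ have rows $e_1,\dots,e_k,a$. The AM–GM inequality, applied to $T(\mathrm{Id}+a\otimes a)T^{\mathsf T}$, gives $H(A)^2\ge(1+|a|^2)/e$. By Lemma 4 with $X=\mathbb R^n$,
$$\mathbb P(a\cdot x\in S)\le\Big(\frac e{1+|a|^2}\Big)^{n/2}.$$
For $t\ge1$, the number of $a\in\mathbb Z^k$ with $|a|^2\le t^2n$ is at most $e^n(\sum_{z\in\mathbb Z}e^{-z^2/t^2})^k\le9^nt^{n-1}$. We sum over three ranges.

* The range $2\le|a|^2<1000$ contributes at most $(2n+1)^{1000}(e/3)^{n/2}$.
* The range $1000\le|a|^2\le n$ contributes at most $9^n(e/1000)^{n/2}\le2^{-n}$.
* For $h\ge0$, the range $4^hn<|a|^2\le4^{h+1}n$ contributes at most $2^{-h}(C/n)^{n/2}$.

This proves (13).

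Now take $\rho=2^{i_*}$. If $\mathbb Zx\cap S=\{x\}$ and $L/\mathbb Zx$ misses $B_x^\rho$, then $L\cap S=\{x\}$. Thus (13) and (7), with $m=s$, give
$$\Delta_{2^{i_*}}\le Ce^{-cs}.\tag{14}$$

*Step 2: halving the covolume.* Fix $1\le i\le i_*$, and put $\rho=2^i$ and $m=m_i$. Let $L$ have law $\mathbb P_x^\rho$. Call $w\in\frac12L/L$ *allowed* if $2w\notin\mathbb Zx+2L$. The allowed cosets form a proportion $1-2^{-s}\ge1/2$ of all cosets, and they do not meet $\operatorname{span}x$.

For allowed $w$, the lattice $L\cup(L+w)$ therefore has covolume $\rho/2$ and contains $x$ as a primitive tuple. If $w$ is uniform among the allowed cosets, the law of this lattice is invariant under the stabilizer of $x$. So it equals $\mathbb P_x^{\rho/2}$. Let $V$ be the proportion of allowed cosets that miss $S$. We obtain
$$v_{\rho/2}(x)=e^{2\lambda_i}\ \mathbb E_x^\rho\big[\mathbf 1_{\{L\cap S=\{x\}\}}V\big].\tag{15}$$

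Split $x=(x',x'')$, where $x'$ has $n-m$ entries and $x''$ has $j=m-s$ entries. Call $(x',L)$ *good* if (10) holds for all $\chi$, with $\Gamma=L/\mathbb Zx'$ and $B=B_{x'}^\rho$. Call it *bad* otherwise. Here $G=\frac12L/L$ and $\mu\le\lambda_i\le0.6m$. This definition does not involve $x''$.

The indicator of the non-allowed cosets is the average of $\chi(2w)$ over the homomorphisms $\chi:L\to\{\pm1\}$ that are trivial on $x$. So for a good pair, the mean of $Y_w$ over the allowed cosets is at most $4e^{-cm}$ in absolute value. Hence $e^{\lambda_i}V\ge1-4e^{-cm}$, and (15) gives
$$v_{\rho/2}(x)\ge(1-4e^{-cm})\,v_\rho(x)-e^{\lambda_i}\,\mathbb P_x^\rho\big(L\cap S=\{x\},\ (x',L)\text{ bad}\big).\tag{16}$$

We average the last term over $x''\in S^j$ using (12). For fixed $(x',L)$, at most $j!$ tuples $x''$ satisfy $L\cap S=\{x\}$. By Proposition 9, the average is at most
$$e^{\lambda_i}\,\frac{3\,j!}{\lambda_i^{\,j}}\ \mathbb P_{x'}^\rho\big((x',L)\text{ bad}\big)\le3e^{0.6m}4^me^{-10m}\le e^{-m}.$$
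Here we used $j\le m\le4\lambda_i$. Therefore (16) yields
$$\Delta_{2^{i-1}}\le\Delta_{2^i}+Ce^{-cm_i}.$$
The numbers $m_1,\dots,m_{i_*}$ are distinct integers, each at least $s$. Summing over $i$ and using (14) proves the proposition. ∎

### 5.2. Conclusion

*Lower bound.* Consider the event that the configuration contains $n$ vectors whose determinant is not an integer. It has probability $0$ for $L\cap S$ and probability $\mathbb P(N\ge n)$ for $P\cap S$.

*Upper bound.* Suppose first that $n/2\le\lambda\le1.1n$. Let $\mathcal A$ be a Borel family of $k$-element subsets of $S$, where $k\le n-2$. Keep only the primitive configurations, and use (12) with $x'$ empty. This gives
$$\mathbb P(L\cap S\in\mathcal A)\ge\kappa_{n,k}\frac{e^{-\lambda}}{k!}\int_{S^k}\mathbf 1_{\mathcal A}(\{x\})\,v_1(x)\,dx.$$
The probability $\mathbb P(P\cap S\in\mathcal A)$ is the same expression without the factors $\kappa_{n,k}$ and $v_1$. Since $1-\kappa_{n,k}\le C2^{-(n-k)}$, Proposition 10 gives
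$$\mathbb P(P\cap S\in\mathcal A)-\mathbb P(L\cap S\in\mathcal A)\le Ce^{-c_1(n-k)}\,\mathbb P(N=k)$$
for a universal $c_1>0$. For $k=n-1$ this bound is trivial after increasing $C$. Splitting an arbitrary event according to cardinality, we obtain
$$d_{TV}(L\cap S,P\cap S)\le\mathbb P(N\ge n)+C\sum_{s=1}^ne^{-c_1s}\,\mathbb P(N=n-s).\tag{17}$$

Put $\alpha=\max(1/2,e^{-c_1/2})<1$. There are three cases.

* If $\alpha n\le\lambda\le1.1n$, then $\mathbb P(N=n-s)\le(n/\lambda)^s\,\mathbb P(N=n)\le e^{c_1s/2}\,\mathbb P(N=n)$. So the sum in (17) is at most $C\,\mathbb P(N=n)$.
* If $\lambda<\alpha n$, enlarge $S$ to a set $S'$ of volume $\alpha n$ with $S'\cap(-S')=\emptyset$. Restriction from $S'$ to $S$ cannot increase the total variation distance. The previous case and Chernoff's inequality bound it by $Ce^{-cn}$.
* If $\lambda>1.1n$, then $d_{TV}\le1\le\mathbb P(N\ge n)+e^{-cn}$.

This proves Theorem 1. ∎
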